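\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Yrst}{\mathcal{Y}^{\mathrm{rst}}}
\newcommand{\Xrst}{\mathcal{X}^{\mathrm{rst}}}
\newcommand{\Xan}{X^{\mathrm{an}}}
\newcommand{\Yan}{Y^{\mathrm{an}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\proj}{\mathbb{P}}

\title[Clusters in the wild case: a short proof]{A short proof of the cluster theorem for hyperelliptic curves in the wild case}
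\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y : y^2 = f(x)$ be a hyperelliptic curve over a complete discretely valued field of mixed characteristic $(0,2)$. A theorem of Fiore and Yelton attaches a threshold to each even cluster of roots of $f$. Comparing the relative depth of the cluster with this threshold determines the components that it contributes to the relatively stable model of $Y$, and these comparisons determine the toric rank. We give a short proof of the theorem, with a closed formula for the threshold. It rests on Weierstrass preparation modulo $4$ and on the fact that an involution of the projective line in characteristic $2$ has only one fixed point. We also supply a configuration of components that the original statement excludes but that does occur.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec intro}

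This paper concerns the reduction of hyperelliptic curves in residue characteristic $2$. Let $K$ be a field of characteristic $0$, complete for a discrete valuation $v$ with values in $\qq$, whose residue field $k$ is algebraically closed of characteristic $2$. Let $Y/K$ be the smooth projective curve of genus $g \geq 1$ given by $y^2 = f(x)$, where $f$ is separable of degree $2g+1$. We write $\RR \subset \bar K$ for the set of roots of $f$, and $\sigma$ for the hyperelliptic involution, so that $Y/\sigma = X := \proj^1_K$.

In odd residue characteristic, the semistable reduction of $Y$ can be read off from the distances between the roots \cite{DDMM}. Fiore and Yelton \cite{FY22} determined what remains of this in residue characteristic $2$. Our aim is to give a direct proof of their main theorem.

\subsection{The main problem}\label{sec problem}

A \emph{disc} is a set $D_{\alpha,b} = \{x \in \bar K : v(x-\alpha) \geq b\}$ with $\alpha \in \bar K$ and $b \in \qq$. A \emph{cluster} is a non-empty intersection of $\RR$ with a disc, and it is called even or odd according to its cardinality. The \emph{children} of a cluster are its maximal proper subclusters, and the \emph{parent} $\fs'$ of a cluster $\fs \neq \RR$ is the smallest cluster properly containing it. A non-singleton cluster $\fs$ lies in a smallest disc $D_\fs$.

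Let $\fs$ be an even cluster, so that $\fs \neq \RR$. We fix a center $\alpha \in D_\fs$ and define $d_\pm = d_\pm(\fs)$ by
\[
D_\fs = D_{\alpha,d_+}, \qquad D_{\fs'} = D_{\alpha,d_-}.
\]
The \emph{relative depth} of $\fs$ is $m = d_+ - d_- > 0$. A disc $D$ is \emph{linked} to $\fs$ if $D \cap \RR = \fs$ or $D = D_{\fs'}$. Equivalently, $D = D_{\alpha,b}$ with $d_- \leq b \leq d_+$.

The \emph{relatively stable model} $\Yrst$ is defined over the integers of a finite extension $K'/K$, with uniformizer $\pi$. It is the semistable model of $Y$ on which $\sigma$ acts and whose special fiber has a dual graph $\Gamma$ with the following properties. (The genus of a vertex is the geometric genus of its component.)
\begin{enumerate}[(S1)]
\item No edge of $\Gamma$ is reversed by $\sigma$.
\item Every vertex of genus $0$ either has valence at least $3$, or has valence $2$ with its two branches interchanged by $\sigma$.
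\end{enumerate}
In the language of \cite{FY22}, there are no vanishing nodes, $(-1)$-lines or horizontal $(-2)$-curves. Each component of the special fiber of $\Xrst = \Yrst/\sigma$ corresponds to a disc. Such a disc is \emph{valid} if the double cover of special fibers is separable over its component. The problem is to relate valid discs to clusters.

\subsection{A summary of the results}

The following is \cite[Theorem 1.5]{FY22}, subject to Remark \ref{rmk statement}.

\begin{thm}\label{thm main}
With the above notation, the following hold.
\begin{enumerate}[(a)]
\item A valid disc contains an even number of roots of $f$, possibly none.
\item An even cluster has $0$, $1$ or $2$ valid discs linked to it.
\item For an even cluster $\fs$ there is a number $B = B_{f,\fs} \in \qq_{\geq 0}$ such that the number of valid discs linked to $\fs$ is $2$ if $m > B$, is $1$ if $m = B$, and is $0$ if $m < B$. It is independent of $m$, in that it is unchanged when $\fs$ is replaced by $\{\alpha + \lambda(a-\alpha) : a \in \fs\}$ with $\lambda \in \bar K^\times$ and $v(\lambda) > -m$, the other roots being kept.

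If $m > B$, each of the two discs gives rise to one component or to two disjoint components of $(\Yrst)_s$. Exactly two nodes join a component over one disc to a component over the other, and both have thickness $(m-B)/v(\pi)$. If each disc gives one component, these meet at both nodes. If just one disc gives two components, each of these meets the component over the other disc at one node. If both discs give two components, the four meet in two disjoint pairs.
\item We have $B \leq 4v(2)$. If $\fs$ and $\fs'$ each have an odd child, then
\[
B \geq \Big(\frac{2}{|\fs|-1} + \frac{2}{2g+1-|\fs|}\Big)v(2).
\]
\item Call a cluster \emph{viable} if it is even and satisfies $m > B$. The toric rank of any semistable model of $Y$ is the number of viable clusters that are not disjoint unions of smaller viable clusters.
\item If there is a cluster of cardinality $2\nu+1$ with $1 \leq \nu \leq g-1$, then $(\Yrst)_s$ is the union of two curves of arithmetic genera $\nu$ and $g-\nu$ meeting at a single node.
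\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk statement}
The original statement of (c) asserts that at most one of the two discs gives two components. This is false (Example \ref{ex four}), so we have added the last case. Also, the independence of $m$ has to be read with the center $\alpha$ fixed, because $B$ can depend on $\alpha$ when $m < B$ (Example \ref{ex center}).
\end{rmk}

The proof gives $B$ in closed form. Let $p$ be a polynomial of degree $n$ with integral coefficients and $p(0)=1$. Let $q$ be the sum of the terms of degree at most $n/2$ in the power series $\sqrt{p} = 1 + \cdots$, and put
\begin{equation}\label{eq r}
\rho = p - q^2 = \sum_{i=1}^n \rho_i z^i, \qquad r(p) = \max\Big\{0,\ \max_{1 \leq i \leq n} \frac{v(4) - v(\rho_i)}{i}\Big\} \in \qq_{\geq 0}.
\end{equation}
For an even cluster $\fs$, choose $\beta_\pm \in \bar K$ with $v(\beta_\pm) = d_\pm$. The polynomials
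\[
f_+(z) = \prod_{a \in \fs}\Big(1 - \frac{a-\alpha}{\beta_+}z\Big), \qquad f_-(z) = \prod_{a \in \RR \smallsetminus \fs}\Big(1 - \frac{\beta_-}{a-\alpha}z\Big)
\]
have integral coefficients, and $r(f_\pm)$ does not depend on the choice of $\beta_\pm$. We define
\begin{equation}\label{eq B}
B = r(f_+) + r(f_-), \qquad b_- = d_- + r(f_-), \qquad b_+ = d_+ - r(f_+),
\end{equation}
so that $b_+ - b_- = m - B$. When $m \geq B$, the valid discs linked to $\fs$ will turn out to be $D_{\alpha,b_-}$ and $D_{\alpha,b_+}$.

\subsection{Comparison to other works}

The proof in \cite{FY22} begins with criteria for a model to be dominated by $\Yrst$. It then writes equations for the normalization of each smooth model of $X$ in $Y$, computes their singularities and ramification, and follows these along families of discs using piecewise-linear functions that measure the best approximation of $f$ by squares. Part (f) requires a further induction over clusters. The later paper \cite{FY24} proves (a)--(e) by the same method. Gehrunger and Pink \cite{GP} and Gehrunger \cite{G} study the stable marked model through a similar measure, the square defect, and Cohen, Temkin and Trushin \cite{CTT} study wild covers of Berkovich curves through the different function.

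Here we never measure how far $f$ is from a square. We only ask whether it is one modulo $4$. The answer tells us over which discs the cover is separable, and a fixed-point argument then picks out the valid ones without any computation of ramification.

Several ingredients are borrowed. The polynomials $f_\pm$, the terminology, and the idea of counting the nodes and components that are doubled in the cover come from \cite{FY22}. The truncated root in \eqref{eq r} is the \emph{special decomposition} of Lehr and Matignon, who use the same kind of maximum to find the depths of root-free discs for equidistant covers \cite[Definition 3.1, Theorem 5.1]{LM}. Locating the splitting of a Kummer cover by the convergence of a root is a familiar device; see for instance \cite[\S2.3]{Gau}. Lemma \ref{lemma kummer} is classical (compare \cite[Proposition 1.6]{H}), and Lemma \ref{lemma separate} is a form of the factorization of invertible Laurent series used in \cite{CC}.

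No result of these papers is used in our proofs. Apart from basic algebraic geometry, we rely only on Weierstrass preparation and on the general facts about semistable models listed in \S\ref{sec skeleta}.

\subsection{Outline of the paper}

In \S\ref{sec squares} we prove two lemmas on squares modulo $4$. In \S\ref{sec separable} we use them to find the separable discs linked to a cluster, and we prove parts (a) and (d) of Theorem \ref{thm main}. Parts (b) and (c) are proved in \S\ref{sec valid}, and parts (e) and (f) in \S\ref{sec geometry}, which ends with the two examples mentioned above.

\subsection{Notations and conventions}

We let $L$ denote a finite extension of $K$, enlarged when necessary to contain the finitely many elements of $\bar K$ under discussion. Its ring of integers is $\OO$, with maximal ideal $\mm$. For a polynomial or an element of $\OO[[z]]$, the symbol $v$ denotes the least valuation of a coefficient. A \emph{coordinate} on $D = D_{\alpha,b}$ is a function $z = (x-\alpha)/\beta$ with $v(\beta) = b$. The Gauss valuation of $\bar K(x) = \bar K(z)$ with respect to $z$ depends only on $D$ and is written $v_D$.

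\section{Squares modulo 4}\label{sec squares}

In this section we show that $r(p)$ is the amount by which $z$ must be rescaled for $p$ to become a square modulo $4$. We then show that this condition can be tested separately on two factors.

\subsection{Truncated square roots}

Let $p \in 1 + z\OO[z]$ have degree $n$, and let $q$ and $\rho$ be as in \eqref{eq r}.

\begin{lemma}\label{lemma truncation}
For nonzero $\beta \in \OO$, the following are equivalent:
\begin{enumerate}[(i)]
\item $v(\beta) \geq r(p)$;
\item $p(\beta z) \equiv Q^2 \pmod 4$ for some $Q \in 1 + z\OO[[z]]$;
\item $\sqrt{p(\beta z)} \in \OO[[z]]$.
\end{enumerate}
When they hold, we may take for $Q$ the polynomial $q(\beta z)$. If $v(\beta) > r(p)$, the congruence then holds modulo $4\mm$.
\end{lemma}

\begin{proof}
Condition (i) says that $v(\rho(\beta z)) \geq v(4)$, and this inequality is strict if $v(\beta) > r(p)$. In either case $q(\beta z)^2 = p(\beta z) - \rho(\beta z)$ is integral, and hence so is $q(\beta z)$. This gives (ii) and the last two assertions.

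If (ii) holds, then $p(\beta z) = Q^2(1+4t)$ with $t \in z\OO[[z]]$. The series $\sqrt{1+4t} = 1 + 2t - 2t^2 + \cdots$ has integer coefficients, so (iii) holds.

Assume (iii). Put $N = \lfloor n/2 \rfloor + 1$ and write $\sqrt{p(\beta z)} = q(\beta z) + z^N S$, where $q(\beta z)$ and $S$ are integral. Then
\[
\rho(\beta z) = 2z^N q(\beta z) S + z^{2N}S^2.
\]
Suppose that $v(S) < v(2)$, and choose $\gamma \in \OO$ with $v(\gamma) = v(S)$. After dividing by $\gamma^2$, the right side reduces modulo $\mm$ to a nonzero multiple of $z^{2N}$. This is impossible, since the left side has degree at most $n < 2N$. So $v(S) \geq v(2)$, and therefore $v(\rho(\beta z)) \geq v(4)$.
\end{proof}

\begin{cor}\label{cor bounds}
We have $r(p) \leq v(4)$. If the reduction of $p$ is not a square in $k[z]$, then $r(p) \geq v(4)/n$.
\end{cor}

\begin{proof}
The first claim holds because $p(4z) \equiv 1 \pmod 4$. If $n\,r(p) < v(4)$, then $v(\rho_i) \geq v(4) - i\,r(p) > 0$ for all $i$. So $q$ is integral and $p \equiv q^2 \pmod{\mm}$.
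\end{proof}

\subsection{Separating two factors}

\begin{dfn}
A nonzero rational function is a \emph{square modulo $4$ at} a disc $D$ if it equals $h^2(1+4t)$ with $h, t \in \bar K(x)$ and $v_D(t) \geq 0$. It is a \emph{square modulo $4\mm$ at} $D$ if this can be done with $v_D(t) > 0$.
\end{dfn}

Each of these two classes of functions is a multiplicative group containing $\bar K^\times$.

Recall that a polynomial over a complete Noetherian local ring is \emph{distinguished} if it is monic and reduces to a power of $z$. The Weierstrass preparation theorem says that a power series with nonzero reduction over such a ring is uniquely the product of a distinguished polynomial and a unit \cite[VII, \S3.8]{Bou}.

\begin{lemma}\label{lemma separate}
Let $z$ be a coordinate on $D$, and let $u, w \in 1 + z\OO[z]$, at least one of them congruent to $1$ modulo $\mm$. If $u(1/z)\,w(z)$ is a square modulo $4$ at $D$, then $u$ and $w$ are both congruent modulo $4$ to squares of elements of $1 + z\OO[[z]]$.
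\end{lemma}

\begin{proof}
The substitution $z \mapsto 1/z$ preserves $v_D$, so we may assume that $u \equiv 1 \pmod{\mm}$. For an even integer $N \geq \deg u$, the polynomial $P = z^N u(1/z)$ is then distinguished. The product $Pw$ has valuation $0$ and is a square modulo $4$ at $D$. Clearing denominators gives
\[
PwH^2 \equiv G^2 \pmod 4, \qquad G, H \in \OO[z], \quad v(G) = v(H) = 0.
\]
Write $G = G_0G_1$ and $H = H_0H_1$, with $G_0, H_0$ distinguished and $G_1, H_1$ units of $\OO[[z]]$. Uniqueness of Weierstrass preparation over $\OO/4\OO$ gives
\[
PH_0^2 \equiv G_0^2 \quad \text{and} \quad wH_1^2 \equiv G_1^2 \pmod 4.
\]
By the second congruence, $w \equiv (G_1/H_1)^2$. The constant term of $G_1/H_1$ has square congruent to $1$, so we may divide by it. The first congruence is between monic polynomials, and reversing the order of their coefficients gives $u \equiv (G_0^*/H_0^*)^2$, where $G_0^*, H_0^* \in 1 + z\OO[z]$ are the reversals of $G_0, H_0$.
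\end{proof}

\section{Clusters and separable discs}\label{sec separable}

This section determines the discs linked to a cluster over which the cover is separable. Semistable models play no role in it.

\subsection{A criterion for separability}

The valuation $v_D$ has one or two extensions to $\bar K(Y)$. Let $\kappa_D$ be the product of their residue fields; it is a quotient of the ring of functions that are integral for all of the extensions. We call $D$ \emph{split} if there are two extensions, and \emph{separable} if $\sigma$ acts nontrivially on $\kappa_D$. Split discs are separable.

If $D$ corresponds to a component of $(\Xrst)_s$, then $\kappa_D$ is the ring of rational functions on the preimage of that component in $(\Yrst)_s$, a quadratic algebra over $k(z)$. Such a disc is therefore valid exactly when it is separable in our sense.

\begin{lemma}\label{lemma kummer}
A disc $D$ is separable (resp.\ split) if and only if $f$ is a square modulo $4$ (resp.\ modulo $4\mm$) at $D$.
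\end{lemma}

\begin{proof}
Suppose that $D$ is separable. Choose an integral function $\theta$ whose residue $\bar\theta \in \kappa_D$ is moved by $\sigma$, taking $\bar\theta = (1,0)$ in the split case. As $k$ has characteristic $2$, the trace $\theta + \sigma\theta$ is a unit for $v_D$. Dividing by it, we may assume that $\theta + \sigma\theta = 1$. Then $2\theta - 1$ is nonzero and is negated by $\sigma$, so it equals $y/h$ for some $h \in \bar K(x)$. Hence $f = h^2(1+4t)$ with $t = \theta^2 - \theta = -\theta\,\sigma\theta$. This $t$ is integral, and it has residue $0$ in the split case.

Conversely, let $f = h^2(1+4t)$ with $v_D(t) \geq 0$. The function $\theta = (1+y/h)/2$ satisfies $\theta^2 - \theta = t$, so it is integral, and $\sigma\bar\theta = \bar\theta + 1$. So $D$ is separable. If $v_D(t) > 0$, then $\bar\theta$ is an idempotent moved by $\sigma$, so $\kappa_D$ is not a field and $D$ is split.
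\end{proof}

\begin{cor}\label{cor even}
A separable disc contains an even number of roots. In particular, Theorem \ref{thm main}(a) holds.
\end{cor}

\begin{proof}
Write $f$ in a coordinate on $D$ and scale it to have valuation $0$. Its reduction has degree $|D \cap \RR|$, and by Lemma \ref{lemma kummer} it is a square in $k(z)$.
\end{proof}

\subsection{Finding the separable discs}

For an even cluster $\fs$, put $f_0 = \prod_{a \in \fs}(x-a)$ and $f_\infty = f/f_0$, and recall the numbers $b_\pm$ from \eqref{eq B}.

\begin{prop}\label{prop interval}
Let $\fs$ be an even cluster, and let $D = D_{\alpha,b}$.
\begin{enumerate}[(a)]
\item If $b \leq b_+$ (resp.\ $b < b_+$), then $f_0$ is a square modulo $4$ (resp.\ $4\mm$) at $D$. If $b \geq b_-$ (resp.\ $b > b_-$), the same is true of $f_\infty$.
\item If $d_- \leq b \leq d_+$, then $D$ is separable if and only if $b_- \leq b \leq b_+$. It is split if $b_- < b < b_+$.
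\end{enumerate}
\end{prop}

\begin{proof}
In a coordinate $z = (x-\alpha)/\beta$ on $D$, we have
\[
f_0 = (\beta z)^{|\fs|}\,u(1/z), \qquad f_\infty = f_\infty(\alpha)\,w(z),
\]
where $u(z) = f_+(\beta_+ z/\beta)$ and $w(z) = f_-(\beta z/\beta_-)$. The two scaling factors have valuations $d_+ - b$ and $b - d_-$. Since $|\fs|$ is even, (a) follows from Lemma \ref{lemma truncation}. With Lemma \ref{lemma kummer}, this proves all of (b) except the ``only if''.

Suppose that $D$ is separable and $d_- \leq b \leq d_+$. Both scaling factors are integral, and at least one lies in $\mm$ because $d_- < d_+$. So Lemma \ref{lemma separate} applies to $u$ and $w$. Lemma \ref{lemma truncation} then gives $d_+ - b \geq r(f_+)$ and $b - d_- \geq r(f_-)$.
\end{proof}

\begin{prop}\label{prop rootfree}
If a separable disc $D$ contains no root, then every disc properly contained in $D$ is split.
\end{prop}

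\begin{proof}
Take a coordinate $z = (x-\alpha)/\beta$ on $D$ with $\alpha$ in the smaller disc. Then $w = f(\alpha + \beta z)/f(\alpha)$ lies in $1 + z\OO[z]$. Lemma \ref{lemma separate} with $u = 1$ and Lemma \ref{lemma truncation} give $r(w) = 0$. By the last assertion of Lemma \ref{lemma truncation}, $f$ is a square modulo $4\mm$ at the smaller disc.
\end{proof}

\subsection{Estimating the threshold}

\begin{prop}\label{prop threshold}
The number $B$ of \eqref{eq B} is independent of $m$ in the sense of Theorem \ref{thm main}(c), and it satisfies Theorem \ref{thm main}(d).
\end{prop}

\begin{proof}
Scaling $\fs$ about $\alpha$ by $\lambda$ preserves $d_-$ and adds $v(\lambda)$ to $d_+$. If we replace $\beta_+$ by $\lambda\beta_+$, neither $f_+$ nor $f_-$ changes, so $B$ does not change. The upper bound in (d) follows from Corollary \ref{cor bounds}.

For the lower bound, we first note that $r(f_+)$ does not depend on the center. Indeed, moving the center to $\alpha + c\beta_+$ with $c \in \OO$ replaces $f_+(z)$ by $(1+cz)^{|\fs|}f_+\big(z/(1+cz)\big)$. As $|\fs|$ is even, this does not affect condition (ii) of Lemma \ref{lemma truncation}.

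To compute $r(f_+)$ we may thus take $\alpha \in \fs$, so that $\deg f_+ = |\fs|-1$. The roots of the reduction of $f_+$ correspond to the children of $\fs$ not containing $\alpha$, with their cardinalities as multiplicities. An even cluster with an odd child has at least two, so this reduction is not a square. Likewise, $f_-$ has degree $2g+1-|\fs|$, and the roots of its reduction correspond to the children of $\fs'$ other than $\fs$. One of these is odd, so this reduction is not a square either. Now apply Corollary \ref{cor bounds} to $f_+$ and $f_-$.
\end{proof}

\section{Finding the valid discs}\label{sec valid}

We now decide which separable discs belong to $\Xrst$. To do so, we place the dual graph of $(\Xrst)_s$ and the tree spanned by the branch points inside the Berkovich line, where they can be compared.

\subsection{Preliminaries on skeleta}\label{sec skeleta}

Let $\varphi : \Yan \to \Xan$ be the map of Berkovich curves over the completion of $\bar K$. Topologically it is the quotient by $\sigma$. We use the following standard facts. For (B1)--(B3), see \cite[Chapter 4]{Ber} and \cite[\S\S3--5]{BPR}, and for (B4), see \cite[\S2]{Liu}.

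\begin{enumerate}[(B1)]
\item Any two points of $\Xan$ are joined by a unique arc. The points of type $2$ are the valuations $v_D$, which we identify with the discs; they are dense in every arc. Inclusion of discs extends to a partial order on $\Xan$, in which each point other than $\infty$ has exactly one upward direction. The arc from $D_{\alpha,b}$ to $D_{\alpha,b'}$ has length $|b-b'|$.
\item The residue field of a point $\eta \in \Yan$ of type $2$ is the function field of a smooth projective $k$-curve $C_\eta$, whose genus is called the genus of $\eta$. The tangent directions at $\eta$ correspond canonically to the closed points of $C_\eta$.
\item The dual graph of a semistable model embeds canonically in $\Yan$, its vertices being the valuations attached to the components. Each open edge is the skeleton of the open annulus of points reducing to its node. Its length is the thickness of the node times the valuation of a uniformizer. The complement of the graph is a disjoint union of open discs, each attached at one point. In particular, every point is joined to the graph by a unique arc, every point of positive genus is a vertex, and the toric rank is the first Betti number of $\Yan$. A dominating semistable model has a graph containing the given one.
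\item After a finite extension of the base field, any two models of $Y$ are dominated by a common semistable model.
\end{enumerate}

\begin{rmk}
We use only properties (S1) and (S2) of $\Yrst$. For $g \geq 2$, they are achieved by adding the midpoints of the reversed edges to the vertices of the stable graph. For $g = 1$, one takes the smooth model if there is one, and otherwise takes as vertices the two fixed points of $\sigma$ on the circle in $\Yan$.
\end{rmk}

Put $\Delta = \varphi(\Gamma)$. By (S1), this is a graph whose vertices and edges are the $\sigma$-orbits of those of $\Gamma$, and its vertices are the discs of $\Xrst$. It is a tree, being a connected subgraph of $\Xan$. We call an edge of $\Delta$ \emph{split} if two edges of $\Gamma$ lie over it. By (S1), an edge of $\Gamma$ that $\sigma$ maps to itself is fixed pointwise, together with its endpoints. So a disc interior to an edge is split exactly when the edge is, and every edge at a split vertex is split.

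Let $T \subset \Xan$ be the union of the arcs joining the roots of $f$ to $\infty$. A disc lies on $T$ if and only if it contains a root. The points of valence at least $3$ in $T$, which we call \emph{forks}, are the discs $D_\fs$ of the non-singleton clusters. Removing the forks leaves one segment $T_\fs$ for each cluster $\fs$, whose discs meet $\RR$ in $\fs$. For an even cluster, the discs on $T_\fs$ are the $D_{\alpha,b}$ with $d_- < b < d_+$.

\subsection{Comparing the two trees}

\begin{lemma}\label{lemma split}
Every split edge of $\Delta$ lies in $T$, and every split vertex of $\Delta$ is a fork.
\end{lemma}

\begin{proof}
The two vertices of $\Gamma$ over a split vertex have genus $0$ and are not fixed by $\sigma$. By (S2), a split vertex therefore has valence at least $3$ in $\Delta$.

Suppose that some split disc $D$ on $\Delta$ contains no root. Choose a minimal point of $\Delta$ among those below or equal to $D$. It has valence at most $1$ in $\Delta$, so it is a vertex, and it is split by Proposition \ref{prop rootfree}. This is a contradiction.

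So every split disc on $\Delta$ lies on $T$, and hence so does every split edge. A split vertex has at least three edges, all of them split, so it is a fork.
\end{proof}

\begin{lemma}\label{lemma vertex}
Let $D$ be a separable disc on $T$ that is not a vertex of $\Delta$. Then $D$ is interior to a split edge of $\Delta$ and is not a fork.
\end{lemma}

\begin{proof}
Let $\Gamma^+$ be the union of $\Gamma$ with the arcs joining the ramification points of $\varphi$ to $\Gamma$. The involution $\sigma$ preserves each of these arcs and fixes its ends, so it fixes the arc pointwise. The set $\varphi(\Gamma^+)$ is path-connected and contains the branch points, so it contains $T$. Choose $\eta \in \Gamma^+$ over $D$. It is not a vertex of $\Gamma$, so $C_\eta \cong \proj^1_k$.

Suppose that $\sigma$ fixes $\eta$. Then $\eta$ is interior to an edge or to an added arc that is fixed pointwise, so $\sigma$ fixes two tangent directions at $\eta$. It therefore acts on $\proj^1_k$ with two fixed points, which means that it acts as $z \mapsto cz$ in some coordinate. Since $c^2 = 1$ and $k$ has characteristic $2$, the action is trivial. This contradicts the separability of $D$.

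Hence $\sigma$ moves $\eta$. It follows that $\eta$ lies on none of the added arcs and that $D$ is interior to a split edge. Near $D$, the set $\varphi(\Gamma^+)$ coincides with this edge, so $D$ is not a fork.
\end{proof}

\subsection{Identifying the valid discs}

\begin{prop}\label{prop valid}
Let $\fs$ be an even cluster, and put $D_\pm = D_{\alpha,b_\pm}$.
\begin{enumerate}[(a)]
\item If $b_- > b_+$, no valid disc is linked to $\fs$. Otherwise, the valid discs linked to $\fs$ are $D_-$ and $D_+$.
\item If $\fs$ is viable, the arc from $D_-$ to $D_+$ is a split edge of $\Delta$. This gives a bijection between the viable clusters and the split edges.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop interval}(b), a valid disc $D_{\alpha,b}$ linked to $\fs$ satisfies $b_- \leq b \leq b_+$. If both inequalities are strict, the disc is split and is not a fork, so by Lemma \ref{lemma split} it is not a vertex of $\Delta$.

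Now let $b_- \leq b_+$, so that $D_\pm$ is separable, and suppose that it is not a vertex. By Lemma \ref{lemma vertex}, it lies on $T_\fs$ and is interior to a split edge. That edge lies in $T$ by Lemma \ref{lemma split}. So $D_{\alpha,b}$ is split for all $b$ close to $b_\pm$, on both sides, contrary to Proposition \ref{prop interval}(b). This proves (a).

If $b_- < b_+$, the arc from $D_-$ to $D_+$ joins two vertices of the tree $\Delta$, and the discs in its interior are split and are not vertices. So it is a split edge. Conversely, by the two lemmas, the interior of a split edge lies in $T$ and contains no fork. It thus lies in a single segment $T_\fs$. The cluster $\fs$ is even by Corollary \ref{cor even}, and the edge lies between $D_-$ and $D_+$ by Proposition \ref{prop interval}(b). So $\fs$ is viable, and the edge is the one just described.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(b),(c)]
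Since $b_+ - b_- = m - B$, the count of valid discs is Proposition \ref{prop valid}(a). The independence of $m$ is Proposition \ref{prop threshold}.

Let $m > B$. One or two components lie over each of $D_\pm$, and two components over the same disc are disjoint because $\Delta$ has no loops. The only edge of $\Delta$ joining $D_-$ to $D_+$ is split. So exactly two nodes join a component over $D_-$ to one over $D_+$, and $\sigma$ interchanges them. As $\sigma$ also interchanges the components over a split disc, the three configurations follow.

Finally, the annuli of the two nodes are disjoint and are interchanged by $\sigma$, so $\varphi$ maps each of them isomorphically onto its image. Their skeleta therefore have length $b_+ - b_-$, and both nodes have thickness $(m-B)/v(\pi)$.
\end{proof}

\section{The geometry of the special fiber}\label{sec geometry}

It remains to compute the toric rank and to treat odd clusters.

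\subsection{The toric rank}

\begin{prop}\label{prop vertices}
The split vertices of $\Delta$ are the discs $D_\fs$, where $\fs$ is a viable cluster that is a disjoint union of smaller viable clusters.
\end{prop}

\begin{proof}
By Lemma \ref{lemma split}, a split vertex is a fork $D_\fs$. Write $f = h^2(1+4t)$ with $v_{D_\fs}(t) > 0$. Since $v_D(t)$ varies continuously along $T$, all discs on $T$ close to $D_\fs$ are split. Thus $T_\fs$ contains an interval of split discs, and so does $T_\fc$ for each child $\fc$ of $\fs$. By Corollary \ref{cor even} and Proposition \ref{prop interval}(b), the cluster $\fs$ and all its children are viable.

Conversely, let a viable cluster $\fs$ be the disjoint union of smaller viable clusters $\fc_i$. Then
\[
b_-(\fs) < b_+(\fs) \leq d_+(\fs) \leq d_-(\fc_i) \leq b_-(\fc_i) < b_+(\fc_i).
\]
By Proposition \ref{prop interval}(a), the factor $f_\infty$ attached to $\fs$ and the factors $f_0$ attached to the $\fc_i$ are all squares modulo $4\mm$ at $D_\fs$. Their product is $f$, so $D_\fs$ is split. Being a fork, it is a vertex by Lemma \ref{lemma vertex}.
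\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(e)]
The toric rank is $1 + \#\{\text{edges of } \Gamma\} - \#\{\text{vertices of } \Gamma\}$, and the same expression for the tree $\Delta$ is $0$. Subtracting, we find that the toric rank is the number of split edges minus the number of split vertices. Now apply Propositions \ref{prop valid}(b) and \ref{prop vertices}.
\end{proof}

\subsection{Odd clusters}

\begin{proof}[Proof of Theorem \ref{thm main}(f)]
Let $|\fs| = 2\nu+1$. Choose a disc on $T_\fs$, with a coordinate $z$ centered at a root in $\fs$. After scaling $y$, the equation of $Y$ is $y^2 = F(z)$, where $F \in \OO[z]$ reduces to $z^{2\nu+1}$. In the chart $z' = 1/z$, $y' = y/z^{g+1}$, the equation reduces to $y'^2 = z'^{\,2(g-\nu)+1}$. These charts define a model $\WW$ of $Y$, which is normal because its special fiber is reduced. That fiber is an irreducible rational curve. Its only singularities are two unibranch points $P_0$ and $P_\infty$, with $\delta$-invariants $\nu$ and $g-\nu$, and both are fixed by $\sigma$.

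By (B4), there is a semistable model $\YY'$ that dominates $\Yrst$ and has a morphism $\psi : \YY' \to \WW$. By Zariski's main theorem, $\psi$ has connected fibers and is an isomorphism away from finitely many closed points of $\WW$. These include $P_0$ and $P_\infty$, which are not nodes. Since $\WW_s$ is unibranch, its strict transform $Z$ is a smooth rational curve, and each one-dimensional fiber of $\psi$ meets $Z$ at a single node of $\YY'_s$.

Glue the part of $\YY'$ over a small Zariski neighborhood of $P_0$ to $\WW \smallsetminus \{P_0\}$. The result is proper and flat over $\OO$, so its special fiber has arithmetic genus $g$. This fiber consists of the reduced curve $\psi^{-1}(P_0)$, joined at one node to a rational curve whose only singularity is $P_\infty$. Hence $\psi^{-1}(P_0)$ has arithmetic genus $g - (g-\nu) = \nu$. In the same way, $\psi^{-1}(P_\infty)$ has arithmetic genus $g-\nu$. These add up to $g$, so any other one-dimensional fiber of $\psi$ is a tree of rational curves.

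Let $\eta$ be the vertex of $Z$ in the dual graph $\Gamma' \supseteq \Gamma$ of $\YY'_s$. Define the \emph{weight} of a connected part of $\Gamma'$ to be its first Betti number plus the sum of the genera of its vertices. We have shown that $\Gamma' \smallsetminus \{\eta\}$ has two components of weights $\nu$ and $g-\nu$, that any others have weight $0$, and that each is attached to $\eta$ by one edge.

By (B3), $\Gamma'$ is obtained from $\Gamma$ by subdividing and by attaching trees of weight $0$. So the two components of positive weight meet $\Gamma$, in parts of the same weights, and hence $\eta \in \Gamma$. No other component meets $\Gamma$, as otherwise $\Gamma$ would have a vertex of genus $0$ and valence $1$. Thus $\eta$ has genus $0$ and valence $2$ in $\Gamma$, and $\sigma$ fixes its two branches, which correspond to $P_0$ and $P_\infty$. By (S2), it is not a vertex of $\Gamma$. The edge containing it is therefore a node that separates $(\Yrst)_s$ into curves of arithmetic genera $\nu$ and $g-\nu$.
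\end{proof}

\subsection{Two examples}

We finish by justifying Remark \ref{rmk statement}.

\begin{ex}\label{ex four}
Let $c = 32$ and $\RR = \{0,\ c^3,\ c^2,\ c^2+c^3,\ c,\ c+c^2,\ 1\}$. The even clusters are the three pairs $\{0,c^3\}$, $\{c^2,c^2+c^3\}$, $\{c,c+c^2\}$, the union $\fs$ of the first two pairs, and the union $\fs'$ of all three. Each has relative depth $5v(2)$, so each is viable by Theorem \ref{thm main}(d). By Proposition \ref{prop vertices}, both $D_\fs$ and $D_{\fs'}$ are split vertices. They are the two valid discs linked to $\fs$, and each gives two components of $(\Yrst)_s$.
\end{ex}

\begin{ex}\label{ex center}
Let $f = x(x-\sqrt2)(x^3-1)$ and $\fs = \{0,\sqrt2\}$. Here $r(f_+) = r(1-z) = 2v(2)$. For $\alpha = 0$ we have $f_- = 1-z^3$, so $r(f_-) = \frac23 v(2)$ and $B = \frac83 v(2)$. For $\alpha = \sqrt2$ we have
\[
f_- = 1 - \frac{6z + 3\sqrt2\,z^2 + z^3}{1-2\sqrt2}.
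\]
In this case $\rho_1 = 0$ while $\rho_2$ and $\rho_3$ are units, so $r(f_-) = v(2)$ and $B = 3v(2)$. By Theorem \ref{thm main}(c), shrinking $\fs$ toward $0$ and shrinking it toward $\sqrt2$ first produce a valid disc linked to it at different relative depths. So no single threshold serves for both centers. This cannot happen when $m \geq B$, for then $m - B$ is the distance between the valid discs $D_-$ and $D_+$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121; arXiv:1404.0279.

\bibitem{Ber} V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc., 1990.

\bibitem{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem{CTT} A.~Cohen, M.~Temkin and D.~Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. \textbf{303} (2016), 800--858.

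\bibitem{CC} C.~Contou-Carr\`ere, \emph{Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{318} (1994), 743--746.

\bibitem{DDMM} T.~Dokchitser, V.~Dokchitser, C.~Maistret and A.~Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. \textbf{385} (2023), 1213--1322.

\bibitem{FY22} L.~Fiore and J.~Yelton, \emph{Clusters and semistable models of hyperelliptic curves in the wild case}, arXiv:2207.12490.

\bibitem{FY24} L.~Fiore and J.~Yelton, \emph{Clusters, toric ranks, and $2$-ranks of hyperelliptic curves in the wild case}, arXiv:2403.19700.

\bibitem{Gau} S.~Gaulhiac, \emph{Towards tempered anabelian behaviour of Berkovich annuli}, arXiv:2101.06648.

\bibitem{G} T.~Gehrunger, \emph{Computing the stable reduction of hyperelliptic curves in residue characteristic $2$}, arXiv:2506.19663.

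\bibitem{GP} T.~Gehrunger and R.~Pink, \emph{Reduction of hyperelliptic curves in residue characteristic $2$}, arXiv:2404.14214.

\bibitem{H} Y.~Henrio, \emph{Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des couronnes $p$-adiques formels}, arXiv:math/0011098.

\bibitem{LM} C.~Lehr and M.~Matignon, \emph{Wild monodromy and automorphisms of curves}, Duke Math. J. \textbf{135} (2006), 569--586; arXiv:math/0412294.

\bibitem{Liu} Q.~Liu, \emph{Stable reduction of finite covers of curves}, Compos. Math. \textbf{142} (2006), 101--118.

\end{thebibliography}

\end{document}
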